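# Convex potentials on a path: sharp bounds for the higher gaps and a quantitative fundamental gap

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Let $L$ be the Laplacian of the path on $N\ge2$ vertices, so that $\langle x,Lx\rangle=\sum_{i<N}(x_{i+1}-x_i)^2$. A potential $W$ is *convex* if $W_{i-1}-2W_i+W_{i+1}\ge0$ for $1<i<N$. Write $\lambda_0<\dots<\lambda_{N-1}$ for the eigenvalues of $H=L+W$, and put
$$\Gamma_k(W)=\lambda_k-\lambda_0,\qquad Q(y)=2-2\cos y .$$
A constant potential has $\Gamma_k=Q(k\pi/N)$.

**Previous results.** Jarret and Jordan [1] proved that $\Gamma_1(W)\ge Q(\pi/N)$ for convex $W$. This is the discrete analogue of Lavine's Neumann theorem [2]. Other discrete work treats symmetric potentials [3], single-peaked ground states [4] and moduli of continuity on homogeneous graphs [5]. In the continuum there are sharp results for convex domains [6], single-well potentials [7] and Robin conditions [8, 9].

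These gap bounds concern the first gap. To my knowledge, [1] is still the best result for general convex potentials on a path, and no sharp analogue for $k\ge2$ is known. This account is from memory, since I could not search the literature.

**New results.** The theorem of [1] is the case $k=1$ of the following classification.

**Theorem 1.** Let $1\le k\le N-1$. The inequality
$$\Gamma_k(W)\ \ge\ 2-2\cos\frac{k\pi}{N}$$
holds for every convex $W$ **if and only if $k$ divides $N$**. In that case equality holds only for constant $W$.

When $k\nmid N$, the failure is very small, and we determine its order for each fixed $k$.

**Theorem 2.**

(a) For every convex $W$ and $1\le k\le N-1$,
$$\Gamma_k(W)\ge\frac{N+k-1}{N}\,Q\Big(\frac{k\pi}{N+k-1}\Big).$$

(b) If $N\ge4k$ and $k\nmid N$, then
$$\frac1{16k^4N^6}\ \le\ Q\Big(\frac{k\pi}N\Big)-\inf_{W\text{ convex}}\Gamma_k(W)\ \le\ \frac{2\pi^5k^5}{N^6}.$$

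We also improve the bound on the first gap for every nonconstant convex potential.

**Theorem 3.** Let $N\ge4$ and $\gamma=Q(\pi/N)$. For convex $W$,
$$\Gamma_1(W)\ \ge\ \gamma+\frac1{25N\gamma}\,\min_{c\in\mathbb R}\sum_{i=1}^N\min\{|W_i-c|,\gamma\}^2 .$$
The coefficient $1/(25N\gamma)$ is optimal up to an absolute constant.

Finally, Lavine's Neumann theorem extends to the whole spectrum.

**Corollary 4.** Let $V$ be continuous and convex on $[0,1]$. The Neumann eigenvalues $\mu_0<\mu_1<\cdots$ of $-d^2/dx^2+V$ satisfy $\mu_k-\mu_0\ge k^2\pi^2$ for every $k$.

**Method.** The proofs do not use [1] or Lavine's reduction to linear potentials. The main tool is a discrete phase inequality. It is inspired by the modified Prüfer transformation, Sonin's monotonicity argument, and Makai's estimates of $\int\sqrt q$ for the equation $v''+qv=0$.

We use these standard facts about Jacobi matrices with negative off-diagonal entries [10]. The eigenvalues are simple. The eigenvector of $\lambda_k$ has exactly $k$ sign changes. Its end entries are nonzero, and any zero entry has neighbours of opposite signs.

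**Two elementary functions.** Put $M(s)=sQ(\pi/s)$. Differentiating shows that $M$ is strictly decreasing and convex on $[2,\infty)$. We have $M(2)=4$ and $M(3)=3$.

For $0<x\le\pi/2$, put
$$J_x(y)=Q(y)-Q(x)-2(y-x)\sin x=2\int_x^y(\sin s-\sin x)\,ds .$$
Then $J_x(y)\ge0$ for $0\le y\le\pi-x$. For $0\le y\le\pi/2$, concavity gives $\cos(x+s(y-x))\ge(1-s)\cos x$ when $0\le s\le1$. Taylor's formula therefore gives
$$J_x(y)\ge\tfrac23(\cos x)(y-x)^2\qquad(0\le y\le\pi/2). \tag{1}$$

## 2. Reduction to a positive concave sequence

A *string of order $k\ge1$* is a concave sequence $q_1,\dots,q_n>0$ for which $Lv=qv$, on the $n$-vertex path, has a solution with exactly $k$ sign changes. Here $qv$ is the pointwise product.

**Lemma 5.** Let $W$ be convex, $\Gamma=\Gamma_k(W)$ and $p=\lambda_k-W$. There are an interval $I\subseteq\{1,\dots,N\}$ and a sequence $q$ vanishing off $I$ with the following properties.

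1. $q|_I$ is a string of order $k$.
2. On $I$ we have $q\le p$, with equality except possibly at an endpoint of $I$ that is not an endpoint of the path.
3. $L+\Gamma-q\ge0$ as a quadratic form on $\mathbb R^N$.

Moreover,
$$N\Gamma\ge\sum_i q_i,\quad\text{with strict inequality unless $W$ is constant.} \tag{2}$$

*Proof.* Let $v$ be the eigenvector of $\lambda_k$, so $Lv=pv$. Let $\ell$ be the first index with $v_1(v_\ell-v_{\ell+1})>0$. Let $r$ be the last index with $v_N(v_r-v_{r-1})>0$.

On $[1,\ell]$, $v$ has one strict sign and $|v|$ is nondecreasing. On $[r,N]$, $v$ has one strict sign and $|v|$ is nonincreasing. Since $v$ changes sign, both indices exist and $\ell<r$.

Take $I=[\ell,r]$ and define
$$q_\ell=\frac{v_\ell-v_{\ell+1}}{v_\ell}\in(0,p_\ell],\qquad q_r=\frac{v_r-v_{r-1}}{v_r}\in(0,p_r],\qquad q_i=p_i\quad(\ell<i<r).$$
Lowering the end values preserves concavity, and a concave sequence with positive ends is positive. The restriction $v|_I$ solves the string equation. This proves properties 1 and 2.

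Let $\chi$ equal $v/v_\ell$ on $[1,\ell]$, $1$ on $I$, and $v/v_r$ on $[r,N]$. Then $0<\chi\le1$ and $L\chi=(p-q)\chi$. For every real $\psi$,
$$\begin{aligned}
0&\le\langle\chi\psi,(L+\Gamma-p)\chi\psi\rangle\\
&=\sum_{i<N}\chi_i\chi_{i+1}(\psi_{i+1}-\psi_i)^2+\sum_i(\Gamma\chi_i^2-q_i)\psi_i^2
\ \le\ \langle\psi,(L+\Gamma-q)\psi\rangle .
\end{aligned}$$
This is property 3, and $\psi=\mathbf 1$ gives the inequality in (2).

Equality in (2) forces $(L+\Gamma-q)\mathbf 1=0$, so $q\equiv\Gamma>0$. Then $I$ is the whole path, and $W$ is constant by property 2. ∎

## 3. A discrete phase inequality

Consider a string of order $k$ with $\max q\le3$, and take $v_1>0$. Define $y_i\in(0,2\pi/3]$ and $Y_i$ by
$$q_i=Q(y_i),\qquad Y_i=\tfrac12\cot(y_i/2)=\sqrt{1/q_i-1/4}.$$
The function $\sqrt{1/q-1/4}$ has derivative $-(q^3(4-q))^{-1/2}$, so it is decreasing and convex on $(0,3]$. Since the sequence $q$ is concave,
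$$D_i:=Y_{i+1}-Y_i\quad\text{is nondecreasing in }i. \tag{3}$$

Set $v_0=v_1$, $v_{n+1}=v_n$, $g_i=v_{i+1}-v_i$ and $\bar v_i=(v_i+v_{i+1})/2$. Define the plane vectors
$$z_i^-=(\bar v_{i-1},-Y_ig_{i-1}),\qquad z_i^+=(\bar v_i,-Y_ig_i).$$
The equation at $i$ reads $v_{i-1}+v_{i+1}=2v_i\cos y_i$. So we can write $v_{i+s}=A_i\cos(\theta_i+sy_i)$ for $s=-1,0,1$, with $A_i>0$. Substituting shows that $z_i^\pm$ has length $A_i\cos(y_i/2)$ and argument $\theta_i\pm y_i/2$.

Choose arguments $\phi_i^\pm$ of $z_i^\pm$ as follows:

- $\phi_1^-=0$ and $\phi_i^+=\phi_i^-+y_i$.
- $\phi_{i+1}^-$ is obtained from $\phi_i^+$ by following the segment from $z_i^+$ to $z_{i+1}^-$.

Both coordinates keep their signs along such a segment. Hence the phase crosses multiples of $\pi/2$ only upwards.

The sequence $\bar v_0,v_1,\bar v_1,\dots,v_n,\bar v_n$ has $k$ sign changes. The entries $\bar v_{i-1},v_i,\bar v_i$ have the signs of the cosines of $\phi_i^-$, $\phi_i^-+y_i/2$, $\phi_i^+$. Since $z_n^+$ is horizontal, it follows that
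$$\phi_n^+=k\pi,\qquad 0\le\phi_i^\pm\le k\pi .$$

Finally, put $R_i=|z_i^\pm|^2$ and
$$B_i=1-\frac{v_i^2}{R_i}=\frac{\sin\phi_i^-\,\sin\phi_i^+}{\cos^2(y_i/2)} . \tag{4}$$
In particular $B_1=B_n=0$.

**Lemma 6.** For $2\le a\le n$,
$$\phi_a^-\le\sum_{i<a}y_i+\frac12D_{a-1}B_a-\frac12\sum_{i=2}^{a-1}(D_i-D_{i-1})B_i . \tag{5}$$
In particular, if all $B_i\ge0$, then $\sum_i y_i\ge k\pi$.

*Proof.* Fix $i$ and put $R(Y)=\bar v_i^2+Y^2g_i^2$. Differentiating the argument of $(\bar v_i,-Yg_i)$ in $Y$ gives
$$\phi_{i+1}^--\phi_i^+=\frac12\int_{Y_i}^{Y_{i+1}}\frac{v_i^2-v_{i+1}^2}{R(Y)}\,dY .$$
If $Y_i\le Y_{i+1}$, then $R_i\le R(Y)\le R_{i+1}$. The integrand is then at most
$$v_i^2/R_i-v_{i+1}^2/R_{i+1}=B_{i+1}-B_i.$$
If $Y_i>Y_{i+1}$, both this inequality and the orientation of the integral reverse. In either case,
$$\phi_{i+1}^--\phi_i^+\le\tfrac12D_i(B_{i+1}-B_i).$$
Summation by parts gives (5). For the last assertion, take $a=n$ and use (3). ∎

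**Lemma 7.** Every string of order $k$ on $n$ vertices satisfies
$$\sum_i q_i\ge kM\Big(\frac{n+k-1}{k}\Big).$$
If $k=1$ and $\max q\le3$, then also $\sum_i y_i\ge\pi$.

*Proof.* First let $k=1$. If $\max q\le3$, all phases lie in $[0,\pi]$. So all $B_i\ge0$, and Lemma 6 gives $\sum y_i\ge\pi$. For the bound on $\sum q_i$ there are three cases.

- If $n=2$, then $\det(L-q)=0$ gives $1/q_1+1/q_2=1$. Hence $q_1+q_2\ge4=M(2)$.
- If $n\ge3$ and $\max q>3$, then $\sum q_i>3\ge M(n)$.
- If $n\ge3$ and $\max q\le3$, sum the inequalities $J_{\pi/n}(y_i)\ge0$ and use $\sum y_i\ge\pi$.

Now let $k\ge2$. Choose $b$ maximizing $|v|$ in the second maximal run of constant strict sign. Then $1<b<n$ and $q_b=q'+q''$, where
$$q'=\frac{v_b-v_{b-1}}{v_b}\ge0,\qquad q''=\frac{v_b-v_{b+1}}{v_b}\ge0 .$$
After deleting any zero end entry, $(q_1,\dots,q_{b-1},q')$ and $(q'',q_{b+1},\dots,q_n)$ are strings of orders $1$ and $k-1$.

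Repeating this gives $k$ strings of order one with the same total sum. Their lengths satisfy $n_j\ge2$ and $\sum n_j\le n+k-1$. Convexity and monotonicity of $M$ finish the proof. ∎

## 4. Proofs of Theorem 2(a), Theorem 3 and Corollary 4

**Theorem 2(a)** follows from (2), Lemma 7 and $|I|\le N$.

**Corollary 4.** Apply Theorem 2(a) to $W_i=N^{-2}V((i-\frac12)/N)$ and let $N\to\infty$. This uses the standard finite-difference convergence $N^2\lambda_j\to\mu_j$. It follows from min–max, by sampling eigenfunctions for one inequality and interpolating eigenvectors linearly for the other. ∎

**The inequality in Theorem 3.** Take $q$ from Lemma 5 with $k=1$, and let $n=|I|$. The linear interpolant of a nonnegative concave sequence lies above a triangle of the same height. Therefore
$$\sum_i q_i\ge\tfrac12(n-1)\max q. \tag{6}$$

Suppose $\max q>2$. Then $N\Gamma_1\ge\max\{M(n),n-1\}\ge3$. On the other hand, $N$ times the claimed bound is at most $1.04\,M(4)<3$, so the claim holds.

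Suppose $\max q\le2$, and put $y_i=0$ off $I$. By (2) and $\sum y_i\ge\pi$,
$$N\Gamma_1\ge N\gamma+\sum_{i=1}^NJ_{\pi/N}(y_i).$$
The function $\sqrt{Q(y)}=2\sin(y/2)$ is 1-Lipschitz. So (1) gives
$$J_{\pi/N}(y_i)\ge\frac{\sqrt2}3(\sqrt{q_i}-\sqrt\gamma)^2
\ge\frac{\sqrt2(\sqrt2-1)^2}{3\gamma}\,e_i\ge\frac{2e_i}{25\gamma},$$
where $e_i=\min\{|q_i-\gamma|,\gamma\}^2$.

Take $c=\lambda_1-\gamma$. Then $\min\{|W_i-c|,\gamma\}^2\le e_i$, except possibly at the exceptional endpoints in Lemma 5. Each such endpoint has its own neighbour outside $I$, where $e_i=\gamma^2$. Hence
$$\sum_i\min\{|W_i-c|,\gamma\}^2\le2\sum_i e_i,$$
which proves the inequality. Optimality is shown in Section 7. ∎

## 5. The range $N\ge4k$

Put
$$\omega=k\pi/N\le\pi/4,\qquad\gamma=Q(\omega),\qquad S=2\sin\omega,\qquad J=J_\omega .$$
Throughout this section, assume that **$W$ is convex and nonconstant and that $\Gamma=\Gamma_k(W)\le\gamma$**. We bound $\gamma-\Gamma$, and we obtain a contradiction when $k\mid N$.

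Take $q$ and $I$ from Lemma 5, with $n=|I|$. By (2), $\sum q_i<N\gamma=kM(N/k)$. Lemma 7 then gives $n-1\ge N-k\ge3N/4$. By (6),
$$\max q\le\tfrac83\gamma<1.57,\qquad\text{and so}\qquad y_i<1.36<\pi/2. \tag{7}$$
Thus Section 3 applies on $I$. Put $y_i=0$ off $I$, and define
$$V_i=\gamma-q_i=S(\omega-y_i)-J(y_i). \tag{8}$$
Then $L+V\ge0$ and $\sum V_i>0$.

If all $B_i$ were nonnegative, Lemma 6 and (8) would give $\sum V_i\le0$. Hence
$$\beta:=\max_{i\in I}(-B_i)>0 .$$
Choose $a$ with $B_a=-\beta$. It is an interior vertex of $I$. By (4), there are an integer $j$ and numbers $\alpha,\alpha'>0$ such that
$$\phi_a^-=j\pi-\alpha,\quad\phi_a^+=j\pi+\alpha',\quad\alpha+\alpha'=y_a,\quad\beta=\frac{\sin\alpha\sin\alpha'}{\cos^2(y_a/2)} .$$

### 5.1 The loss in the phase inequality is quadratic in $\beta$

**Lemma 8.** With $\varepsilon=\frac38\beta^2$,
$$\sum_{i<a}\Big(y_i+\frac{J(y_i)}S\Big)\ge j\pi-\alpha-\varepsilon,\qquad
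\sum_{i>a}\Big(y_i+\frac{J(y_i)}S\Big)\ge(k-j)\pi-\alpha'-\varepsilon .$$

*Proof.* Reflecting the path replaces $\phi^\pm$ by $k\pi-\phi^\mp$, so it suffices to prove the first inequality. Terms outside $I$ are nonnegative. We discard them and label $I$ as $1,\dots,n$.

Let $b$ be the first index with $\phi_b^+\ge\pi$. Then $b\le a$, and $B_i\ge0$ for $i<b$. Also $b\ge3$: by (7), $\phi_1^+<\pi/2$, so $\phi_2^-<\pi/2$ and $\phi_2^+<\pi$.

In (5), use (3) together with $B_i\ge0$ for $i<b$ and $B_i\ge-\beta$ for $b\le i<a$. The sum telescopes, giving
$$j\pi-\alpha\le\sum_{i<a}y_i+\tfrac12\beta d,\qquad d:=Y_{b-1}-Y_b .$$
If $d\le0$, we are done. Suppose $d>0$. Since $\frac12\beta d-\frac16d^2\le\frac38\beta^2$, it suffices to prove
$$\sum_{i<b}J(y_i)/S\ge d^2/6. \tag{9}$$

The sequence $y_i$ is concave, because $Q^{-1}$ is increasing and concave on $[0,2]$. Put $\eta=y_{b-1}$ and $\delta=y_b-y_{b-1}>0$. All increments of $y_1,\dots,y_b$ are at least $\delta$. Since $dY/dy=-1/Q(y)$, we have $\delta\ge Q(\eta)d$. Comparing with the variance of an arithmetic progression, we get for every real $x$
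$$\sum_{i<b}(y_i-x)^2\ge\frac{b(b-1)(b-2)}{12}\,Q(\eta)^2d^2. \tag{10}$$

Next we show that $\eta\ge\pi/b$. The definition of $b$ gives $g_1,\dots,g_{b-1}<0\le g_b$. From $q_bv_b=g_{b-1}-g_b$ we get $v_b<0$ and $q':=g_{b-1}/v_b\in(0,q_b]$. So $(q_1,\dots,q_{b-1},q')$ is a string of order one, and Lemma 7 gives $\sum_{i\le b}y_i\ge\pi$. This sum is at most $b\eta$, because $y_{b-2}+y_b\le2\eta$ and every other term is at most $\eta$.

Take $x=\min\{\omega,\eta\}$. For fixed $y$, the quantity
$$\frac{J_s(y)}{2\sin s}=\int_y^s\Big(1-\frac{\sin t}{\sin s}\Big)dt$$
increases with $s\in[y,\pi/2]$. For $i<b$ we have $y_i\le\eta$, so (1) gives
$$\frac{J(y_i)}S\ge\frac{J_x(y_i)}{2\sin x}\ge\frac{\cot x}3(y_i-x)^2 .$$

Now $\cot x\ge\max\{1,\cot\eta\}$. The function $Q(\eta)^2\max\{1,\cot\eta\}$ increases on $(0,\pi/2]$. This is clear for $\eta\ge\pi/4$, and for $\eta<\pi/4$ its logarithmic derivative is
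$$\frac{2(1+\cos\eta)\cos\eta-1}{\sin\eta\cos\eta}>0 .$$
By (10) and $\eta\ge\pi/b$, the left side of (9) is therefore at least $c_bd^2/36$, where
$$c_b=b(b-1)(b-2)\,Q(\pi/b)^2\max\{1,\cot(\pi/b)\}.$$
We have $c_3=6$ and $c_4=24(2-\sqrt2)^2>6$. For $b\ge4$,
$$c_b=\Big(1-\frac1b\Big)\Big(1-\frac2b\Big)\big(b^2Q(\pi/b)\big)^2\,\frac{\cot(\pi/b)}b$$
is a product of positive increasing factors. Thus $c_b\ge6$ for all $b\ge3$, which proves (9). ∎

Return to the labels $1,\dots,N$. By (8), Lemma 8 and $N\omega=k\pi$,
$$\begin{aligned}
\sum_{i<a}V_i&\le U_-:=S\big[(a-1)\omega-j\pi+\alpha+\varepsilon\big],\\
\sum_{i>a}V_i&\le U_+:=S\big[j\pi-a\omega+\alpha'+\varepsilon\big].
\end{aligned}$$
These bounds satisfy
$$U_-+V_a+U_+=\tfrac34S\beta^2-J(y_a). \tag{11}$$

### 5.2 The upper bound in Theorem 2(b)

By (7), $\beta\le\tan^2(y_a/2)=q_a/(4-q_a)\le1.1\gamma$. Using (2), (11), $S\le2\omega$ and $\gamma\le\omega^2$, we get
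$$N(\gamma-\Gamma)\le\sum_iV_i\le\tfrac34S\beta^2\le2\omega^5 .$$
This is the required bound. Potentials excluded by the standing assumption have $\Gamma\ge\gamma$ and satisfy it trivially. ∎

### 5.3 Theorem 1 when $N=km$ with $m\ge4$

Here $j\pi=jm\omega$. Since $jm$ is an integer, either $jm\le a-1$ or $jm\ge a$. This is the step that uses divisibility.

After reflecting if necessary, assume $jm\le a-1$. Then $U_-\ge S\alpha>0$. Test $L+V\ge0$ on the vector equal to $(1+U_-)^{-1}$ for $i<a$ and to $1$ for $i\ge a$. By (11),
$$0\le\frac{U_-}{1+U_-}+V_a+U_+=\tfrac34S\beta^2-J(y_a)-\frac{U_-^2}{1+U_-}.$$
The function $u^2/(1+u)$ increases for $u>0$, so
$$\tfrac34\beta^2\ge\frac{J(y_a)}S+\frac{S\alpha^2}{1+S\alpha}.$$

Write $y=y_a$, $t=\alpha/y\in(0,1)$ and $Z=2\tan(y/2)$. Log-concavity of $(\sin x)/x$ gives $\beta\le t(1-t)Z^2$. Also $Sy<1.36\sqrt2<2$. Hence
$$\tfrac34t^2(1-t)^2Z^4\ \ge\ \frac{J(y)}S+\frac{St^2y^2}{1+2t}. \tag{12}$$
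We show that (12) is impossible. Since $Z/y$ increases with $y$,
$$Z^4\le144y^4/\pi^4\qquad(y\le\pi/3). \tag{13}$$

*Case 1: $y\le4\omega/3$.* Then $y\le\pi/3$, and (13) gives
$$\frac{3Z^4}{4y^2}\le\frac{48\,\omega}{\pi^3}<\frac{4\sqrt2}{\pi}\,\omega\le S .$$
Since $(1-t)^2(1+2t)\le1$, this contradicts (12).

*Case 2: $y>4\omega/3$.* By (1), $2\sqrt{J(y)}\ge1.35(y-\omega)$. By the arithmetic–geometric mean inequality, the right side of (12) is at least
$$\frac{1.35\,t\,y(y-\omega)}{\sqrt{1+2t}}.$$
The function $t(1-t)^2\sqrt{1+2t}$ has its maximum on $[0,1]$ at $t=1/\sqrt7$, where it is less than $1/5$. So the left side of (12) is at most $0.15\,tZ^4/\sqrt{1+2t}$. Thus (12) implies
$$Z^4/y\ge9(y-\omega). \tag{14}$$

If $y\le\pi/3$, then (13) gives $Z^4/y\le16y/\pi^2<9y/4<9(y-\omega)$. This contradicts (14).

On $[\pi/3,1.36]$ the function $Z^4/y$ is convex, since its power series has nonnegative coefficients. It lies below $9(y-\pi/4)$ at both endpoints:
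$$\frac{16}{3\pi}<\frac{3\pi}4,\qquad \frac{(2\tan0.68)^4}{1.36}<\frac{1.62^4}{1.36}<5.1<9\Big(1.36-\frac\pi4\Big).$$
It therefore lies below $9(y-\omega)$ on the whole interval. This again contradicts (14).

Hence $\Gamma_k(W)>\gamma$ for every nonconstant convex $W$. ∎

## 6. Theorem 1 when $N=2k$ or $N=3k$

Let $\gamma=Q(k\pi/N)$, and suppose that $W$ is convex and nonconstant with $\Gamma_k(W)\le\gamma$. Add a constant to $W$ so that $\lambda_k=\gamma$. Then $H\ge0$.

Every subspace of codimension $k$ meets the span of the first $k+1$ eigenvectors. It therefore contains some $f\ne0$ with
$$\langle f,(H-\gamma)f\rangle\le0. \tag{15}$$

**The case $N=2k$, where $\gamma=2$.** Use the subspace of vectors whose $j$th block of two entries is $(-1)^j(x_j,-x_j)$. Let $\psi$ have $j$th block $(x_j,x_j)$. Expanding gives
$$\langle f,(H-2)f\rangle=\langle\psi,H\psi\rangle .$$
By (15), $H\psi=0$ for some nonzero $\psi$ of this form. Its end entries are nonzero, so the first and last rows give $W_1=W_N=0$.

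Convexity now gives $W\le0$, while $\sum W_i=\langle\mathbf 1,H\mathbf 1\rangle\ge0$. Hence $W=0$, a contradiction.

**The case $N=3k$, where $\gamma=1$.** By (2), $\sum q_i<3k=kM(3)$. Lemma 7 then gives $|I|\ge2k+2$. This is impossible for $k=1$. For $k\ge2$, it shows that the concave sequence $p=1-W$ is positive on at least six vertices.

We claim that $p<2$ everywhere. Suppose $p_c\ge2$. The interval $\{p>0\}$ contains both $c-2$ and $c+2$, or it contains one of $c\pm4$.

- In the first case, $p_{c\pm1}>1$. The vector $(1,2,1)$ supported on $c-1,c,c+1$ has $H$-form less than $4-4=0$.
- In the second case, reflect so that $p_{c+4}>0$. Then $p_{c+1}>3/2$ and $p_{c+2}>1$. The vector $(2,2,1)$ supported on $c,c+1,c+2$ has $H$-form less than $6-4-2=0$.

Both cases contradict $H\ge0$. So $1+W_i>0$ for all $i$.

Now use the subspace of vectors whose $j$th block of three entries is $(-1)^j(x_j,s_j,-x_j)$. Let $\psi$ have $j$th block $(x_j,x_j,x_j)$. Convexity gives
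$$W_{3j-2}+W_{3j}\ge\tfrac23(W_{3j-2}+W_{3j-1}+W_{3j}).$$
Consequently,
$$\begin{aligned}
\langle f,(H-1)f\rangle&=\sum_j(1+W_{3j-1})s_j^2+\sum_j(W_{3j-2}+W_{3j})x_j^2+\sum_{j<k}(x_{j+1}-x_j)^2\\
&\ge\sum_j(1+W_{3j-1})s_j^2+\frac13\sum_{j<k}(x_{j+1}-x_j)^2+\frac23\langle\psi,H\psi\rangle .
\end{aligned}$$
All three terms are nonnegative, so (15) forces them to vanish. Thus $s=0$, $x$ is a nonzero constant, and $H\mathbf 1=0$. Again $W=0$, a contradiction.

This completes the "if" part of Theorem 1 and its equality statement. ∎

## 7. Necessity of divisibility, and optimality

Let $\omega=k\pi/N$. The normalized eigenvectors of $L$ with indices $0$ and $k$ have entries $N^{-1/2}$ and $\sqrt{2/N}\cos((i-\frac12)\omega)$. First-order perturbation theory gives
$$\frac{d}{dt}\Gamma_k(tW)\Big|_{t=0}=\frac1N\sum_iW_i\cos((2i-1)\omega)=:\mathcal D_k(W).$$

**The "only if" part of Theorem 1.** Suppose $k\nmid N$. Take $a=\lceil N/k\rceil$ and the convex potential $W_i=\max\{a-i,0\}$. Then
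$$\mathcal D_k(W)=\frac1N\sum_{s=1}^{a-1}\frac{\sin(2s\omega)}{2\sin\omega}=\frac{\sin((a-1)\omega)\,\sin(a\omega)}{2N\sin^2\omega}. \tag{16}$$
This is negative, because $0<(a-1)\omega<\pi<a\omega<2\pi$. Hence $\Gamma_k(tW)<Q(\omega)$ for small $t>0$. ∎

**A second-order estimate.** Consecutive eigenvalues of $L$ differ by at least $Q(\pi/N)\ge4/N^2$. If $\max|W_i|\le N$ and $0\le t\le N^{-3}$, those of $L+tW$ differ by at least $2/N^2$. With normalized eigenvectors $u_l$ of $L+tW$, the formula
$$\lambda_j''=2\sum_{l\ne j}\frac{|\langle u_l,Wu_j\rangle|^2}{\lambda_j-\lambda_l}$$
then gives $|\lambda_j''|\le N^4$. Therefore
$$\Gamma_k(tW)\le Q(\omega)+t\,\mathcal D_k(W)+N^4t^2. \tag{17}$$

**The lower bound in Theorem 2(b).** Use the potential in (16). Both $\pi-(a-1)\omega$ and $a\omega-\pi$ lie in $[\omega/k,\omega]$. Since $\omega\le\pi/4$ and $\sin(\omega/k)\ge(\sin\omega)/k$, we get $\mathcal D_k(W)\le-1/(2k^2N)$. Taking $t=1/(4k^2N^5)$ in (17) yields
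$$\Gamma_k(tW)\le Q(\omega)-\frac1{16k^4N^6}.\qquad∎$$

**Optimality in Theorem 3.** Take $W_i=i-(N+1)/2$ and $0<t\le N^{-3}$. By symmetry $\mathcal D_1(W)=0$, so (17) gives $\Gamma_1(tW)-\gamma\le N^4t^2$.

The oscillation of $tW$ is less than $\gamma$. The remainder term in Theorem 3 therefore equals
$$\frac{t^2(N^2-1)}{300\gamma}\ \ge\ \frac{N^4t^2}{320\pi^2}.$$
So its coefficient cannot be increased by more than an absolute factor. ∎

## References

1. M. Jarret and S. P. Jordan, *The fundamental gap for a class of Schrödinger operators on path and hypercube graphs*, J. Math. Phys. (2014).
2. R. Lavine, *The eigenvalue gap for one-dimensional convex potentials*, Proc. Amer. Math. Soc. (1994).
3. M. Ashbaugh and R. Benguria, *Some eigenvalue inequalities for a class of Jacobi matrices*, Linear Algebra Appl. (1990).
4. M. Jarret and S. P. Jordan, *Adiabatic optimization without local minima*, Quantum Inf. Comput. (2015).
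5. M. Jarret and S. P. Jordan, *Modulus of continuity eigenvalue bounds for homogeneous graphs and convex subgraphs with applications to quantum Hamiltonians*, J. Math. Anal. Appl. (2017).
6. B. Andrews and J. Clutterbuck, *Proof of the fundamental gap conjecture*, J. Amer. Math. Soc. (2011).
7. M. Horváth, *On the first two eigenvalues of Sturm–Liouville operators*, Proc. Amer. Math. Soc. (2003).
8. B. Andrews, J. Clutterbuck and D. Hauer, *The fundamental gap for a one-dimensional Schrödinger operator with Robin boundary conditions*, Proc. Amer. Math. Soc. (2021).
9. M. Ashbaugh and D. Kielty, *Spectral gaps of 1-D Robin Schrödinger operators with single-well potentials*, J. Math. Phys. (2020).
10. F. Gantmacher and M. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems*, AMS Chelsea (2002).
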